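\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\w}{{\bf w}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\new}{new}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{Evaluation of the Jack connection coefficients\\ by orientable hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating series of the connection coefficients of the double coset algebra is the case $\al=2$ of a series $\Psi^\nu$ that Goulden and Jackson defined with Jack symmetric functions. Morales and Vassilieva expanded it in monomial symmetric functions when $\al=2$ and $\nu=(n)$. We give a subtraction-free monomial expansion for every $\al$, both for $\nu=(n)$ and for the sum over all $\nu$ with a prescribed number of parts. Only orientable hypermaps appear in it, each weighted by a power of $\al$. The coefficients are therefore nonnegative as polynomials in $\al$ itself, where the known results give nonnegativity in $\al-1$. The proof reads the Sekiguchi--Debiard operators at infinity as operators that resample part of a permutation.
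\end{abstract}

\section{Introduction}

Throughout, $\la\vdash n$ means that $\la$ is a partition of $n$, and $\ell(\la)$ is its number of parts. If $n_i$ of these parts equal $i$, we set $\Aut(\la)=\prod_i n_i!$ and $z_\la=\Aut(\la)\prod_i\la_i$. We write $[n]=\{1,\ldots,n\}$. The group of permutations of a finite set $U$ is $S_U$, and products are composed from right to left. A permutation $\rho$ has $\cyc(\rho)$ cycles. The monomial and power sum symmetric functions are $m_\la$ and $p_\la$, and $p_\rho$ is the power sum indexed by the cycle type of $\rho$.

Let $J_\theta$ be the {\bf Jack symmetric function} with parameter $\al$, normalized so that $p_1^{|\theta|}$ has coefficient $1$. These functions are orthogonal for the scalar product $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\al^{\ell(\la)}$. The {\bf Jack connection coefficients} $c^\nu_{\la,\mu}(\al)$ and their series $\Psi^\nu$ are defined in \cite{GJ} by
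\begin{equation}\label{eq:def}
\sum_{\theta\vdash n}\frac{J_\theta(\x)J_\theta(\y)J_\theta(\w)}{\langle J_\theta,J_\theta\rangle}
=\sum_{\nu\vdash n}\frac{p_\nu(\w)}{z_\nu\al^{\ell(\nu)}}\,\Psi^\nu,
\qquad
\Psi^\nu=\sum_{\la,\mu\vdash n}c^\nu_{\la,\mu}(\al)\,p_\la(\x)p_\mu(\y).
\end{equation}
At $\al=1$ they are the connection coefficients of the symmetric group. At $\al=2$ they equal $b^\nu_{\la,\mu}/(2^nn!)$, where the $b^\nu_{\la,\mu}$ are the connection coefficients of the double coset algebra of the hyperoctahedral group.

Our formula uses one statistic. For $\rho\in S_U$ and $V\subseteq U$, the {\bf induced permutation} $\rho|_V$ is obtained by erasing from the cycles of $\rho$ the points outside $V$. Let $\mathcal{H}(\la)$ be the set of triples $H=(B,\sigma,\pi)$ in which
\begin{itemize}
\item $B=(B_1,\ldots,B_\ell)$ is an ordered set partition of $[n]$ with $|B_i|=\la_i$,
\item $\sigma\in S_{[n]}$ preserves each block $B_i$, and $\pi\in S_{[n]}$ is arbitrary.
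\end{itemize}
Put $B_{\le i}=B_1\cup\cdots\cup B_i$ and $\rho_i=(\sigma|_{B_{\le i}})\,(\pi|_{B_{\le i}})$. Let $\kappa_i$ be the number of cycles of $\rho_i$ that meet $B_i$. The {\bf overlap} of $H$ is the nonnegative integer
\[
\ov(H)=\sum_{i=1}^{\ell}\bigl(|B_i|-\kappa_i\bigr).
\]

\begin{theorem}\label{thm:main}
For every $\al$ and all $1\le f\le n$,
\begin{equation}\label{eq:main}
\sum_{\substack{\nu\vdash n\\ \ell(\nu)=f}}\frac{n!}{z_\nu}\,\Psi^\nu
=\sum_{\la\vdash n}m_\la(\x)\sum_{\substack{H=(B,\sigma,\pi)\in\mathcal{H}(\la)\\ \cyc(\pi)=f}}\al^{\ov(H)}\,p_{\sigma\pi}(\y).
\end{equation}
In particular, if $\gamma=(1\,2\,\ldots\,n)$, then
\begin{equation}\label{eq:oneface}
\sum_{\la,\mu\vdash n}c^{(n)}_{\la,\mu}(\al)\,p_\la(\x)p_\mu(\y)
=\sum_{\la\vdash n}m_\la(\x)\sum_{H=(B,\sigma,\gamma)\in\mathcal{H}(\la)}\al^{\ov(H)}\,p_{\sigma\gamma}(\y).
\end{equation}
The parts of $\la$ may be listed in any order when $\mathcal{H}(\la)$ is formed.
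\end{theorem}

\begin{remark}[special cases]
The inner sums are products of explicit differential operators (Lemma \ref{lem:product} and Proposition \ref{prop:X}). Section \ref{app} derives closed formulas when $\la$ is a hook or has two parts, and a power sum expansion of $J_\theta$.
\end{remark}

\subsection{Background on connection coefficients $c^\nu_{\la,\mu}(\al)$}

Hanlon, Stanley and Stembridge \cite{HSS} identified $\Psi^\nu$ at $\al=2$ with the expectation of $p_\nu(XUYU^T)$. Here $U$ is a real standard Gaussian matrix, and $X,Y$ are symmetric with eigenvalues $\x,\y$. Complex matrices give $\al=1$.

For $\nu=(n)$, Morales and Vassilieva found the monomial expansion at $\al=1$ in \cite{MV09} and at $\al=2$ in \cite[Thm.~1]{MV}. The latter is a sum over quadruples of three-dimensional arrays, obtained by counting locally orientable partitioned hypermaps. Vassilieva \cite{V} gave a second, alternating formula at $\al=2$. It uses the fact that only near hooks $\theta$ contribute to $\Psi^{(n)}$, which fails for generic $\al$.

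Put $b=\al-1$. The Matchings-Jack conjecture \cite{GJ} predicts that $c^\nu_{\la,\mu}\in\N[b]$. It remains open; see \cite{T,Mo} for its current state. The strongest result that covers $\nu=(n)$ is due to Chapuy and Do{\l}\k{e}ga \cite{CD}. They specialize every $p_r(\w)$ to one variable and expand the logarithm of the series \eqref{eq:def} over locally orientable hypermaps weighted by powers of $b$. This gives $c^{(n)}_{\la,\mu}\in\N[b]$, and Ben Dali \cite{BD22} obtained positivity in $b$ for sums over the $\nu$ of a given length. Earlier cases are in \cite{KV,Do}. A formula for all $\nu$, which is not subtraction-free, is in \cite{BD24}.

Compared with \cite{MV,V}, Theorem \ref{thm:main} allows any $\al$ and any number of faces, and it keeps the alphabet $\y$ in the power sum basis. Compared with \cite{CD,BD22}, it needs no non-orientable objects, and it places the coefficients of $m_\la(\x)p_\mu(\y)$ in $\N[\al]$, a proper subset of $\N[b]$. This is positivity of the kind that Knop and Sahi \cite{KS} proved for a single $J_\theta$. It fails when both alphabets are in the power sum basis, since $c^{(2)}_{(2),(2)}=\al-1$. Our theorem does not separate different partitions $\nu$ of the same length, and it does not settle the Matchings-Jack conjecture.

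We use the following facts from \cite[Ch.~VI]{M} and \cite{S}. The box in row $i$ and column $j$ has {\bf content} $c(\square)=\al(j-1)-(i-1)$. We write $\partial_r=\partial/\partial p_r$ and $G_k=J_{(k)}=\sum_{\sigma\in S_{[k]}}\al^{k-\cyc(\sigma)}p_\sigma$.
\begin{itemize}
\item[(J1)] $\displaystyle\sum_{\theta\vdash n}\frac{J_\theta(\x)J_\theta(\y)}{\langle J_\theta,J_\theta\rangle}=\al^{-n}\sum_{\la\vdash n}m_\la(\x)\prod_i\frac{G_{\la_i}(\y)}{\la_i!}$.
\item[(J2)] Setting every $p_r$ equal to $u$ sends $J_\theta$ to $\prod_{\square\in\theta}(u+c(\square))$.
\item[(J3)] $G_kJ_\theta$ is a linear combination of the $J_\eta$ such that $\eta/\theta$ is a horizontal strip of size $k$.
\item[(J4)] $J_\theta$ is an eigenvector, with eigenvalue $\sum_{\square\in\theta}c(\square)$, of
\[
D=\frac\al2\sum_{r,s\ge1}rs\,p_{r+s}\partial_r\partial_s+\frac12\sum_{r,s\ge1}(r+s)p_rp_s\partial_{r+s}+\frac{\al-1}2\sum_{r\ge1}r(r-1)p_r\partial_r .
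\]
\item[(J5)] The automorphism $\psi:p_r\mapsto-p_r/\al$ sends the Jack function of shape $\theta$ and parameter $1/\al$ to a nonzero multiple of $J_{\theta'}$, where $\theta'$ is the conjugate partition.
\end{itemize}
The other input is a theorem of Nazarov and Sklyanin \cite{NS}, stated in Section \ref{sec:diag}.

\section{Combinatorial formulation}

\subsection{Orientable hypermaps with ordered blocks}

A pair $(\sigma,\pi)$ of permutations of $[n]$ encodes an {\bf orientable hypermap} with $n$ labeled edges, possibly disconnected. The cycles of $\sigma$ are the white vertices, those of $\sigma\pi$ are the black vertices, and those of $\pi$ are the faces. An element of $\mathcal{H}(\la)$ is such a hypermap with its white vertices sorted into ordered blocks of total degrees $\la_1,\ldots,\la_\ell$. The permutation $\rho_i$ describes the black vertices of an intermediate hypermap built on the first $i$ blocks. The overlap measures how far the edges of each block are from reaching distinct black vertices at the stage where that block is added.

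\begin{example}\label{ex:four}
Take $n=4$, $\la=(2,2)$ and $\pi=\gamma$. Four choices of $B$ are rotations of $(\{1,2\},\{3,4\})$, shown on the left. The other two are rotations of $(\{1,3\},\{2,4\})$, shown on the right.
\[
\begin{array}{cccc|cccc}
\sigma&\sigma\gamma&\kappa_1,\kappa_2&\text{term}&\sigma&\sigma\gamma&\kappa_1,\kappa_2&\text{term}\\ \hline
\mathrm{id}&(1234)&1,1&\al^2p_4&\mathrm{id}&(1234)&1,1&\al^2p_4\\
(34)&(124)(3)&1,2&\al p_{31}&(24)&(14)(23)&1,2&\al p_{22}\\
(12)&(1)(234)&2,1&\al p_{31}&(13)&(12)(34)&2,2&p_{22}\\
(12)(34)&(1)(24)(3)&2,2&p_{211}&(13)(24)&(1432)&2,1&\al p_4
\end{array}
\]
The coefficient of $m_{22}(\x)$ in $\Psi^{(4)}$ is therefore $(6\al^2+2\al)p_4+8\al\,p_{31}+(2\al+2)p_{22}+4p_{211}$.
\end{example}

\subsection{Orientable partitioned hypermaps}

The two corollaries below follow from Theorem \ref{thm:main} and are not used in its proof.

\begin{definition}
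Let $\mathcal{OP}(\la,\mu)$ be the set of pairs $(H,W)$, where $H=(B,\sigma,\gamma)\in\mathcal{H}(\la)$ and $W$ is an ordered set partition of $[n]$ whose $j$-th block has size $\mu_j$ and is preserved by $\sigma\gamma$. We call these pairs {\bf orientable partitioned hypermaps}.
\end{definition}

Let $M_{\la,\mu}(\al)$ be the coefficient of $m_\la(\x)m_\mu(\y)$ in $\Psi^{(n)}$, and put $d=n+1-\ell(\la)-\ell(\mu)$. By \cite{MV09},
\[
|\mathcal{OP}(\la,\mu)|=M_{\la,\mu}(1)=n\,\frac{(n-\ell(\la))!\,(n-\ell(\mu))!}{d!}
\]
when $d\ge0$, and the set is empty when $d<0$.

\begin{corollary}\label{cor:mm}
We have
\[
M_{\la,\mu}(\al)=\sum_{(H,W)\in\mathcal{OP}(\la,\mu)}\al^{\ov(H)},
\]
and every exponent lies between $0$ and $d$.
\end{corollary}

\begin{proof}
The coefficient of $m_\mu$ in $p_{\sigma\gamma}$ is the number of admissible $W$, so the formula follows from \eqref{eq:oneface}.

For the bound, let $i\ge2$. Each cycle of $\rho_i$ that avoids $B_i$ is a cycle of $\rho_{i-1}$. The permutation $\gamma|_{B_{\le i}}$ is a single cycle, so it sends some $e\in B_{\le i-1}$ into $B_i$. Then $\rho_i(e)\in B_i$, and the cycle of $\rho_{i-1}$ through $e$ is not one of the cycles just described. Hence $\cyc(\rho_i)\le\cyc(\rho_{i-1})-1+\kappa_i$. Since $\cyc(\rho_1)=\kappa_1$, summing gives
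\[
\ell(\mu)\le\cyc(\sigma\gamma)\le n-\ov(H)-\ell(\la)+1.\qedhere
\]
\end{proof}

In \cite{MV}, $M_{\la,\mu}(2)$ is $\Aut(\la)\Aut(\mu)$ times the number of locally orientable partitioned hypermaps of type $(\la,\mu)$. Corollary \ref{cor:mm} recovers this number from the orientable objects alone, with weights $2^{\ov}$, and shows that $M_{\la,\mu}(1)\le M_{\la,\mu}(2)\le2^dM_{\la,\mu}(1)$. In Example \ref{ex:four} we find $M_{(2,2),(2,2)}=4\al+12$, which gives $16$ and $20$.

\begin{remark}
Bernardi \cite{B} reduced locally orientable partitioned maps to decorated orientable maps, and it is noted in \cite{MV} that his correspondence does not extend fully to hypermaps. Corollary \ref{cor:mm} is a reduction of this kind for hypermaps, in the form of a counting identity. It also shows that, for nonnegative $\x$ and $\y$, the moment $\Psi^{(n)}$ is nondecreasing in $\al$ on $(0,\infty)$. Positivity in $b$ gives this only on $[1,\infty)$, which leaves out the quaternionic value $\al=1/2$.
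\end{remark}

Call $H$ {\bf connected} if $\sigma$ and $\pi$ generate a transitive group. The series studied in \cite{CD} is the logarithm of $\Omega=1+\sum_{\nu\neq\emptyset}(u/\al)^{\ell(\nu)}\Psi^\nu/z_\nu$.

\begin{corollary}
For $\la\vdash n$, the coefficient of $m_\la(\x)$ in $n\al\log\Omega$ is
\[
\frac1{(n-1)!}\sum_{\substack{H\in\mathcal{H}(\la)\\ H\text{ connected}}}u^{\cyc(\pi)}\al^{\ov(H)+1-\cyc(\pi)}\,p_{\sigma\pi}(\y),
\]
and its coefficients in the power sum basis lie in $\N[\al,u]$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} holds for every ordering of the parts. So $\Omega$ is the exponential generating series of the pairs $(\sigma,\pi)$ together with a coloring of $[n]$ by positive integers that is constant on the cycles of $\sigma$. The blocks are the color classes in increasing order. A point of color $i$ has weight $x_i$, and the whole structure has the further weight $(u/\al)^{\cyc(\pi)}\al^{\ov}p_{\sigma\pi}(\y)$.

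Each cycle of each $\rho_i$ lies in one orbit of $\langle\sigma,\pi\rangle$, so the overlap is additive over orbits. The exponential formula now gives the expression. The relabelings that fix $1$ act freely on connected triples, so the coefficients are integers. They are polynomials in $\al$ by \cite{CD}, and no cancellation is possible, so no exponent is negative.
\end{proof}

\begin{remark}
The left side of \eqref{eq:def} is symmetric in its three alphabets. Theorem \ref{thm:main} therefore also evaluates each individual $\Psi^\nu$ when $\y$ consists of $N$ ones. For a fixed permutation $\omega$ of type $\nu$, the coefficient of $m_\la(\x)$ is then $\sum N^{\cyc(\pi)}\al^{\ov(H)+\ell(\nu)-\cyc(\pi)}$, summed over the $H\in\mathcal{H}(\la)$ with $\sigma\pi=\omega$.
\end{remark}

\subsection{Block operators and reformulation of the main theorem}

Let $v$ be an indeterminate. We define operators on symmetric functions through their action on the elements $p_\rho$. In each case the result depends only on the cycle type of $\rho$. A permutation of a subset is regarded as fixing all other points.

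\begin{definition}
Let $\rho\in S_U$. For $K\subseteq U$, let $\kappa_K(\rho)$ be the number of cycles of $\rho$ that meet $K$. The {\bf resampling} of $\rho$ at $K$ is
\[
\Res_K(\rho)=\sum_{\sigma\in S_K}\al^{|K|-\kappa_K(\sigma\rho)}\,p_{\sigma\rho}.
\]
For $T$ disjoint from $U$, an {\bf extension} of $\rho$ by $T$ is a permutation $\rho'\in S_{U\cup T}$ with $\rho'|_U=\rho$. The number of its cycles contained in $T$ is $\new(\rho')=\cyc(\rho')-\cyc(\rho)$. The {\bf block operator} $X_k$ is given by
\[
X_k\,p_\rho=\sum_{\rho'}v^{\new(\rho')}\Res_T(\rho'),
\]
where $T$ is a fixed set of $k$ new points and $\rho'$ runs over the extensions of $\rho$ by $T$.
\end{definition}

\begin{lemma}\label{lem:ext}
Let $\rho,\sigma\in S_U$. The map $\rho'\mapsto\sigma\rho'$ is a bijection from the extensions of $\rho$ by $T$ to the extensions of $\sigma\rho$ by $T$, and it preserves $\new$.
\end{lemma}

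\begin{proof}
Starting from $e\in U$, the permutation $\rho'$ visits some points of $T$ and returns to $U$ at $\rho(e)$. Since $\sigma$ fixes $T$ pointwise, $\sigma\rho'$ visits the same points and returns at $\sigma\rho(e)$. The cycles inside $T$ are unchanged. The inverse map is multiplication by $\sigma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:product}
Fix an ordered set partition $B$ with block sizes $\la_1,\ldots,\la_\ell$. Then
\[
X_{\la_\ell}\cdots X_{\la_1}\cdot1=\sum_{\sigma,\pi}v^{\cyc(\pi)}\al^{\ov(B,\sigma,\pi)}\,p_{\sigma\pi},
\]
where $\sigma$ preserves each block and $\pi$ is arbitrary.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Take a term $(\sigma,\pi)$ on $B_{\le\ell-1}$ and apply $X_{\la_\ell}$ to $p_{\sigma\pi}$ with $T=B_\ell$. By Lemma \ref{lem:ext}, the extensions of $\sigma\pi$ are the products $\sigma\pi'$ with $\pi'$ an extension of $\pi$, and they have weight $v^{\cyc(\pi')-\cyc(\pi)}$. Resampling replaces $\sigma$ by $\sigma'=\sigma_T\sigma$ with $\sigma_T\in S_T$, and contributes $\al^{|B_\ell|-\kappa_\ell}$. The numbers $\kappa_i$ with $i<\ell$ are the same for $(\sigma',\pi')$ as for $(\sigma,\pi)$. Every pair $(\sigma',\pi')$ arises exactly once.
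\end{proof}

Define the diagonal operator $\nabla$ by
\[
\nabla J_\theta=\prod_{\square\in\theta}\Bigl(v+\frac{c(\square)}\al\Bigr)J_\theta,
\]
and identify a symmetric function with the operator of multiplication by it. Sections \ref{sec:res} and \ref{sec:proof} establish the following stronger statement.

\begin{theorem}\label{thm:op}
For every $k\ge1$ we have $\nabla\,G_k=X_k\,\nabla$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:op} implies Theorem \ref{thm:main}]
Set every $p_r(\w)$ equal to $\al v$ in \eqref{eq:def}. By (J2), the left side becomes $\al^n\nabla$, acting on $\y$, applied to the left side of (J1). Using (J1), Theorem \ref{thm:op} and $\nabla1=1$, we get
\begin{equation}\label{eq:prod}
\sum_{\nu\vdash n}\frac{v^{\ell(\nu)}}{z_\nu}\Psi^\nu
=\sum_{\la\vdash n}m_\la(\x)\,\frac{\nabla(G_{\la_\ell}\cdots G_{\la_1})}{\prod_i\la_i!}
=\sum_{\la\vdash n}m_\la(\x)\,\frac{X_{\la_\ell}\cdots X_{\la_1}\cdot1}{\prod_i\la_i!}.
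\end{equation}
The $G_k$ commute, so the order of the parts is irrelevant. There are $n!/\prod_i\la_i!$ choices of $B$. Hence Lemma \ref{lem:product} gives \eqref{eq:main} as the coefficient of $v^f$. When $f=1$, relabeling shows that each of the $(n-1)!$ long cycles $\pi$ contributes equally, which gives \eqref{eq:oneface}.
\end{proof}

\begin{remark}
The operators of \cite{CD} are, up to normalization, the conjugates $\nabla p_k\nabla^{-1}$, and their exponential is used in \cite{BDD}. Theorem \ref{thm:op} gives the homogeneous components of this exponential in a form in which $\al-1$ no longer appears.
\end{remark}

\section{Resampling operators and their commutators}\label{sec:res}

We obtain $X_k$ as an iterated commutator, starting from the {\bf resampling operator}
\[
R_k\,p_\rho=\sum_{K\subseteq U,\ |K|=k}\Res_K(\rho)\qquad(\rho\in S_U).
\]

\subsection{Differential form}

Let $a=(a_1,\ldots,a_k)$ be a sequence of positive integers and let $\tau\in S_{[k]}$. For a cycle $C$ of $\tau$ put $a(C)=\sum_{i\in C}a_i$. Define
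\[
p_{\tau,a}=\prod_Cp_{a(C)},\qquad
\partial_{\tau,a}=\prod_Ca(C)\,\partial_{a(C)},\qquad
F_a=\sum_{\tau}\al^{k-\cyc(\tau)}p_{\tau,a},\qquad
\Delta_a=\sum_{\tau}\partial_{\tau,a}.
\]
Both $F_a$ and $\Delta_a$ are symmetric in the entries of $a$, and both equal $1$ when $k=0$.

Let $t=(t_1,\ldots,t_k)$ list the points of a set $K\subseteq U$. The {\bf segment} of $t_i$ in $\rho$ is the sequence $t_i,\rho(t_i),\rho^2(t_i),\ldots$, stopped just before the first return to $K$. Let $a(t)$ be the sequence of segment lengths. Let $q(t)$ be the product of the $p_{|C|}$ over the cycles $C$ of $\rho$ that avoid $K$.

\begin{lemma}\label{lem:seg}
We have {\rm(i)} $\Res_K(\rho)=F_{a(t)}\,q(t)$, and {\rm(ii)} $\sum_{t:\,a(t)=a}q(t)=\Delta_a\,p_\rho$ for every $a$. Consequently
\begin{equation}\label{eq:R}
R_k=\frac1{k!}\sum_{a_1,\ldots,a_k\ge1}F_a\Delta_a.
\end{equation}
\end{lemma}

\begin{proof}
(i) For $\sigma\in S_K$, the permutation $\sigma\rho$ agrees with $\rho$ except at the last points of the segments. It therefore has the same segments and the same cycles avoiding $K$. Its other cycles are concatenations of segments along the cycles of $\sigma\,(\rho|_K)$, and this permutation runs once over $S_K$ as $\sigma$ does.

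(ii) Let $\tau$ be defined by $\rho|_K(t_i)=t_{\tau(i)}$. To choose $t$ with given $\tau$ and $a$, assign to the cycles $C$ of $\tau$ distinct cycles of $\rho$ of lengths $a(C)$. Then place the point $t_{\min C}$ on its cycle in one of $a(C)$ ways. This determines $t$. The sum of $q(t)$ over these choices is $\partial_{\tau,a}p_\rho$.

Each $K$ has $k!$ orderings, which gives \eqref{eq:R}.
\end{proof}

\begin{proposition}\label{prop:X}
The block operator is
\[
X_k=\sum_{j=0}^k\binom kj(v+j)(v+j+1)\cdots(v+k-1)\sum_{a_1,\ldots,a_j\ge1}F_{(a_1+1,\ldots,a_j+1,1^{k-j})}\,\Delta_a.
\]
\end{proposition}

\begin{proof}
Given an extension $\rho'$, let $I$ be the set of points of $U$ that it sends into $T$. Put $j=|I|$, and let $a_1,\ldots,a_j$ be the lengths of the segments of $\rho$ at $I$. The cycles of $\rho'$ avoiding $T$ are the cycles of $\rho$ avoiding $I$. The segments of $\rho'$ at $T$ have lengths $a_1+1,\ldots,a_j+1$, together with $k-j$ lengths equal to $1$. By Lemma \ref{lem:seg}(i), $\Res_T(\rho')$ depends only on $I$.

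To build an extension with a given $I$, first choose the images of the points of $I$, in $k!/(k-j)!$ ways. Then insert the other points of $T$ one at a time, each as a fixed point or just after a point of $T$ already placed. These insertions have total weight $(v+j)\cdots(v+k-1)$. Summing over $I$ with Lemma \ref{lem:seg}(ii) contributes the remaining factor $1/j!$.
\end{proof}

\subsection{Commutators}

Fix $k$ and a scalar $\varepsilon$. Give an extension $\rho'$ by a set $T$ the weight
\[
\mathrm{wt}(\rho')=v^{\new(\rho')}\varepsilon^{|T|-\new(\rho')},
\]
with the convention $0^0=1$. This weight is multiplicative when an extension is made in two stages. A single new point is either fixed or inserted after an existing point. So the weighted sum over the extensions by one point is the operator
\[
E^{v,\varepsilon}=v\,p_1+\varepsilon\sum_{r\ge1}r\,p_{r+1}\partial_r .
\]
For $0\le j\le k$ and a set $T$ of $j$ new points, define
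\[
Y^{v,\varepsilon}_j\,p_\rho=\sum_{\rho'}\mathrm{wt}(\rho')\sum_{\substack{T\subseteq K\subseteq U\cup T\\|K|=k}}\Res_K(\rho'),
\]
where $\rho'$ runs over the extensions of $\rho$ by $T$.

\begin{lemma}\label{lem:comm}
We have $Y_0^{v,\varepsilon}=R_k$, $\ Y_k^{v,1}=X_k$ and $Y_k^{1,0}=G_k$. Moreover, for $0\le j<k$,
\[
Y^{v,\varepsilon}_{j+1}=Y^{v,\varepsilon}_jE^{v,\varepsilon}-E^{v,\varepsilon}Y^{v,\varepsilon}_j .
\]
\end{lemma}

\begin{proof}
The first two identities are the definitions. For $(v,\varepsilon)=(1,0)$, only the extension that fixes $T$ pointwise has nonzero weight, and its resampling at $T$ is $G_k\,p_\rho$.

For the recurrence we drop the superscripts. Let $z$ be one more new point. By multiplicativity of the weight,
\[
Y_jE\,p_\rho=\sum_{\rho'}\mathrm{wt}(\rho')\sum_{K\supseteq T,\ |K|=k}\Res_K(\rho'),
\]
where $\rho'$ now runs over the extensions of $\rho$ by $T\cup\{z\}$, and $K\subseteq U\cup T\cup\{z\}$. The terms with $z\in K$ add up to $Y_{j+1}p_\rho$.

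Among the terms with $z\notin K$, fix $K$, $\sigma\in S_K$ and $\rho''=\rho'|_{U\cup T}$. As $\rho'$ runs over the extensions of $\rho''$ by $\{z\}$, Lemma \ref{lem:ext} shows that $\sigma\rho'$ runs over those of $\sigma\rho''$, with the same weights. Erasing $z$ does not change the number of cycles that meet $K$. These terms therefore add up to
\[
\mathrm{wt}(\rho'')\,\al^{k-\kappa_K(\sigma\rho'')}\,E\,p_{\sigma\rho''}.
\]
Summing over $K$, $\sigma$ and $\rho''$ gives $EY_j\,p_\rho$.
\end{proof}

\section{Proof of the operator identity}\label{sec:proof}

We show that $\nabla$ commutes with $R_k$ and intertwines the two one-point operators. Theorem \ref{thm:op} then follows from Lemma \ref{lem:comm}.

\subsection{Diagonality}\label{sec:diag}

We quote the main theorem of \cite{NS}, with the Jack parameter taken to be $1/\al$. Let $g\mapsto g^*$ be the algebra homomorphism with $p_r^*=\al^{-1}r\,\partial_r$.

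\medskip\noindent{\bf Theorem} (Nazarov and Sklyanin). {\it For every $k\ge1$, each Jack function with parameter $1/\al$ is an eigenvector of}
\[
A_k=\sum_{\ell(\mu)=k}\Aut(\mu)\,m_\mu\,m_\mu^*.
\]

\begin{lemma}\label{lem:diag}
Each $J_\theta$ is an eigenvector of $R_k$. In particular $\nabla R_k=R_k\nabla$.
\end{lemma}

\begin{proof}
Put $\widetilde m_a=\sum_{\tau\in S_{[k]}}\sgn(\tau)\,p_{\tau,a}$. The function $p_{\tau,a}$ is the sum of $\prod_ix_{e(i)}^{a_i}$ over the maps $e$ that are constant on the cycles of $\tau$. The signs cancel unless $e$ is injective. Hence $\widetilde m_a=\Aut(\mu)\,m_\mu$, where $\mu$ is the decreasing rearrangement of $a$. Since $\mu$ has $k!/\Aut(\mu)$ rearrangements,
\[
A_k=\frac1{k!}\sum_{a_1,\ldots,a_k\ge1}\widetilde m_a\,\widetilde m_a^* .
\]
The automorphism $\psi$ of (J5) satisfies $\psi\,p_r\,\psi^{-1}=-p_r/\al$ and $\psi\,p_r^*\,\psi^{-1}=-r\,\partial_r$. Using $\sgn(\tau)=(-1)^{k-\cyc(\tau)}$, we find
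\[
\psi\,\widetilde m_a\,\psi^{-1}=(-1)^k\al^{-k}F_a,\qquad
\psi\,\widetilde m_a^*\,\psi^{-1}=(-1)^k\Delta_a .
\]
By \eqref{eq:R}, $R_k=\al^k\,\psi A_k\psi^{-1}$. The claim follows from the quoted theorem and (J5).
\end{proof}

\begin{remark}
For $\al>0$ and in a fixed degree $n\ge k$, a multiple of $R_k$ is a Markov chain on partitions. It picks $k$ points and resamples the permutation there according to the Ewens measure. The case $k=2$ is closely related to the chain of Diaconis and Hanlon \cite{DH}. A probabilistic reading of the higher operators was asked for in \cite[App.~B]{J}. The first commutator of $A_k$ with $p_1$ already appears in \cite{NS}.
\end{remark}

\subsection{Intertwining}

\begin{lemma}\label{lem:one}
We have $\nabla E^{1,0}=E^{v,1}\nabla$.
\end{lemma}

\begin{proof}
Here $E^{1,0}=p_1$. The formula in (J4) gives $[D,p_1]=\al\sum_rr\,p_{r+1}\partial_r$, so $E^{v,1}=v\,p_1+\al^{-1}[D,p_1]$. By (J3) we can write $p_1J_\theta=\sum_\eta h_\eta J_\eta$, where each $\eta/\theta$ is a single box. Then (J4) gives
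\[
E^{v,1}J_\theta=\sum_\eta\Bigl(v+\frac{c(\eta/\theta)}\al\Bigr)h_\eta J_\eta.
\]
The factor in parentheses is the ratio of the eigenvalues of $\nabla$ on $J_\eta$ and on $J_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
We claim that $\nabla Y_j^{1,0}=Y_j^{v,1}\nabla$ for $0\le j\le k$. The case $j=0$ is Lemma \ref{lem:diag}. If the claim holds for $j$, then Lemmas \ref{lem:comm} and \ref{lem:one} give
\[
\nabla Y^{1,0}_{j+1}=\nabla\bigl(Y_j^{1,0}E^{1,0}-E^{1,0}Y_j^{1,0}\bigr)
=\bigl(Y_j^{v,1}E^{v,1}-E^{v,1}Y_j^{v,1}\bigr)\nabla=Y^{v,1}_{j+1}\nabla .
\]
For $j=k$ the claim reads $\nabla G_k=X_k\nabla$.
\end{proof}

\section{On proving Theorem \ref{thm:main} for $\al=2$ without Jack functions}

For the double coset algebra, \eqref{eq:prod} also has a direct counting proof, which explains the weight $2^{\ov}$. Consider perfect pairings of $\{1,\widehat1,\ldots,n,\widehat n\}$, and let $f_\star$ pair each $i$ with $\widehat i$. The union of two pairings is a set of even cycles, and the halves of their lengths form the {\bf type} of the two pairings. By \cite{GJ,HSS}, if $(f_\star,\phi)$ has type $\nu$, then $c^\nu_{\la,\mu}(2)$ is the number of pairings $\delta$ such that $(f_\star,\delta)$ has type $\la$ and $(\phi,\delta)$ has type $\mu$.

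There are $2^{n-\ell(\nu)}n!/z_\nu$ such pairings $\phi$. So the coefficient of $m_\la(\x)$ on the left of \eqref{eq:prod} is $Z(B)/\prod_i\la_i!$, where $B$ is fixed with block sizes $\la_i$ and
\[
Z(B)=2^{-n}\sum_{\phi,\delta}(2v)^{\ell(\mathrm{type}(f_\star,\phi))}\,p_{\mathrm{type}(\phi,\delta)}.
\]
Here $\phi$ is arbitrary and $\delta$ preserves each set $B_i\cup\widehat B_i$. It is enough to show that adding a block $T$ of size $k$ applies $X_k$ to $Z(B)$.

Each pairing $\phi'$ of the enlarged set arises exactly once from some $\phi$ by adding the couples $z,\widehat z$ for $z\in T$, in a fixed order. We either pair $z$ with $\widehat z$, with weight $2v$, or we break an existing pair and join its two ends to $z$ and $\widehat z$ in one of two ways. During this process the union with $\delta$ consists of cycles and paths. Measure their lengths by counting the edges not in $\delta$. Each step does one of three things:
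\begin{itemize}
\item it creates a path of length $1$, with weight $2v$;
\item it opens a cycle of length $r$ into a path of length $r+1$, in $2r$ ways;
\item it cuts a path of length $r$ into paths of lengths $i$ and $r+1-i$, in two ways for each $i\in[r]$.
\end{itemize}
After division by $2$, these are the rules by which cycles and segments change when a point of $T$ is inserted into a permutation.

It remains to extend $\delta$ to $T\cup\widehat T$, which closes up the $k$ paths. A given set of $m$ paths can be closed into one cycle in $2^{m-1}(m-1)!$ ways. Paths of lengths $a_1,\ldots,a_k$ therefore contribute $F_a$ at $\al=2$. By Lemma \ref{lem:seg}(i), the whole operation is $X_k$.

\section{Appendix: special cases of the main formula}\label{app}

Put $d_m=\prod_{i=0}^{m-1}(1+i\al)=\sum_{\tau\in S_{[m]}}\al^{m-\cyc(\tau)}$, so that $d_m=(2m-1)!!$ at $\al=2$. Expanding the power sums in $F_a$ gives
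\begin{equation}\label{eq:Fmon}
F_a(\y)=\sum_{e:[k]\to\mathbb{Z}_{>0}}\ \prod_iy_{e(i)}^{a_i}\prod_sd_{|e^{-1}(s)|}.
\end{equation}
Let $X_k^0$ denote $X_k$ at $v=0$. Since $X_l\cdot1=v(v+1)\cdots(v+l-1)G_l$, the coefficient of $v$ in \eqref{eq:prod} gives
\begin{equation}\label{eq:v0}
[m_\la(\x)]\,\Psi^{(n)}=\frac{n}{\la_1\,\la_2!\cdots\la_\ell!}\;X^0_{\la_\ell}\cdots X^0_{\la_2}\,G_{\la_1}.
\end{equation}

\medskip\noindent{\bf (i) Hooks.} For every $\mu\vdash n$,
\[
M_{(k,1^{n-k}),\mu}(\al)=n\,(k-1)!\,(n-k)!\sum_\eta\prod_{s=1}^{\ell(\mu)}\frac{d_{\eta_s}}{\eta_s!}\binom{\mu_s-1}{\eta_s-1},
\]
where $\eta$ runs over the compositions of $k$ into $\ell(\mu)$ positive parts. Indeed, $X_1^0=\sum_sy_s^2\,\partial/\partial y_s$, and by \eqref{eq:Fmon} the coefficient of $\y^\eta$ in $G_k$ is $k!\prod_sd_{\eta_s}/\eta_s!$. The formula follows from \eqref{eq:v0} and the identity $(y^2\partial_y)^ey^r=e!\binom{r+e-1}{r-1}y^{r+e}$ for $r\ge1$. The case $\al=2$, $\mu=(k,1^{n-k})$ agrees with the evaluation in \cite{V}.

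\medskip\noindent{\bf (ii) Two parts.} For $k+l=n$ and every $\mu\vdash n$,
\[
M_{(l,k),\mu}(\al)=n\,(k-1)!\,(l-1)!\sum\frac{d_j}{(j-1)!}\prod_{s=1}^{\ell(\mu)}\frac{d_{k_s}\,d_{l_s}}{d_{j_s}\,j_s!\,(k_s-j_s)!\,(l_s-j_s)!}.
\]
The sum runs over nonnegative integers $j_s,k_s,l_s$ with $k_s+l_s=\mu_s$, $\sum_sk_s=k$, $j_s\le\min(k_s,l_s)$ and $j=\sum_sj_s\ge1$.

To prove this, start from
\[
\sum_{m\ge0}\frac{G_m}{m!}=\exp\Bigl(\sum_r\al^{r-1}\frac{p_r}r\Bigr)=\prod_s(1-\al y_s)^{-1/\al}.
\]
For $a$ of length $j$ and sum $|a|$, it gives $\Delta_aG_l/l!=\al^{|a|-j}d_j\,G_{l-|a|}/(l-|a|)!$. By \eqref{eq:v0} and Proposition \ref{prop:X}, the coefficient of $m_{(l,k)}(\x)$ is the part of degree $n$ of
\[
n\,(l-1)!\sum_{j\ge1}\binom{k-1}{j-1}\frac{d_j}{j!}\sum_a\al^{|a|-j}F_{(a_1+1,\ldots,a_j+1,1^{k-j})}\prod_s(1-\al y_s)^{-1/\al}.
\]
In \eqref{eq:Fmon}, suppose that $e$ takes the value $s$ on $k_s$ indices, of which $j_s$ are among the first $j$. There are $j!\,(k-j)!/\prod_sj_s!\,(k_s-j_s)!$ such maps. After summation over $a$, each contributes $\prod_sd_{k_s}\,y_s^{k_s+j_s}(1-\al y_s)^{-j_s-1/\al}$. The coefficient of $y_s^{k_s+l_s}$ in the $s$-th factor is $d_{k_s}d_{l_s}/(d_{j_s}(l_s-j_s)!)$, and the formula follows.

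\medskip\noindent{\bf (iii) Jack functions.} Let $B$ have the parts of $\theta\vdash n$ as block sizes, in weakly increasing order. For a cycle $C$ of $\pi$, let $s(C)$ be the size of the first block that meets $C$. Then
\begin{equation}\label{eq:jack}
J_\theta=\frac1{\prod_i\theta_i!}\sum_{\sigma,\pi}(-1)^{n-\cyc(\pi)}\al^{\ov(B,\sigma,\pi)}\Bigl(\prod_Cs(C)\Bigr)p_{\sigma\pi},
\end{equation}
where $\sigma$ preserves each block and $\pi$ is arbitrary.

The proof uses the creation operator idea of Lapointe and Vinet \cite{LV}, in the row form of \cite{BDD}. Let $\zeta$ be a partition with $\zeta_1\le k$. By Theorem \ref{thm:op} and (J3), $X_kJ_\zeta$ is a combination of the $J_\eta$ with $\eta/\zeta$ a horizontal strip of size $k$, and each coefficient is a multiple of $\prod_{\square\in\eta/\zeta}(v+c(\square)/\al)$. At $v=-k$ this product vanishes if $\eta_1>k$, because the strip then contains the box $(1,k+1)$. The only remaining shape is $\eta=(k,\zeta)$.

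In Proposition \ref{prop:X}, only the term $j=0$ produces a pure power of $p_1$. Comparing the coefficients of that power gives $X_k|_{v=-k}\,J_\zeta=(-1)^kk!\,J_{(k,\zeta)}$. Finally, the proof of Lemma \ref{lem:product} allows a different value of $v$ for each block, and a cycle of $\pi$ then receives the value attached to the first block it meets. This proves \eqref{eq:jack}.

Formula \eqref{eq:jack} is an orientable counterpart of the expansion over locally orientable maps in \cite{BDD}. It has the shape conjectured by Hanlon \cite{H}, but it does not prove his conjecture, which restricts $\pi$ to the column group of a tableau.

\end{document}
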